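\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\qedsymbol}{\rule{1ex}{1ex}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OGq}{\mathcal{O}(G_q)}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\triangleleft}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}

\title{A Short Proof of the Classification of Bicovariant Differential
Calculi on $SL_q(n+1)$ and $Sp_q(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Heckenberger and Schm\"udgen, which lists the finite
dimensional bicovariant first order differential calculi on $SL_q(n+1)$ and
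$Sp_q(2n)$ for transcendental $q$, is proved from textbook facts. Neither
the Joseph--Letzter theory of the locally finite part nor the structure of
the Hopf dual is used. A rank one computation gives the values of Casimir
operators on simple crossed modules. These values yield complete
reducibility, as in Weyl's theorem, and they determine the irreducible
calculi.
\end{abstract}

AMS subject classification: 17B37, 46L87, 81R50

\section{Introduction}

A quantum group carries many bicovariant first order differential calculi
(FODC) in the sense of Woronowicz \cite{Wor}, and one would like to know all
of them. For the coordinate Hopf algebras $\OGq$ of $G_q=SL_q(n+1)$ and
$G_q=Sp_q(2n)$, with $q$ transcendental, the finite dimensional ones were
found by Heckenberger and Schm\"udgen \cite[Theorem 4.1]{HS}. Each is, in a
unique way, a direct sum of calculi $\Gamma_\zeta(v)$ attached to an
irreducible corepresentation $v$ and a suitable root of unity $\zeta$, and
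its quantum Lie algebra is generated by an explicit central element. The
purpose of this paper is to give a short proof of the whole of this result
(Theorem \ref{t-main}).

The proof in \cite{HS} starts from Joseph's description of the Hopf dual
$\OGq^\circ$ \cite{Jos} and from the theorem of Joseph and Letzter on the
locally finite part of $\U_q(\mathfrak g)$ \cite{JL}. It goes on to compute
the locally finite part of $\OGq^\circ$, and it identifies the resulting
coideals by means of quantum minors and an induction over Young frames.
Baumann and Schmitt \cite{BS} treat all Lie types by means of
factorizability, but they too rely on results of Joseph and Letzter. Majid's
earlier classification \cite{Maj} takes strict factorizability and
semisimplicity as hypotheses.

None of this is needed below. We work with finite dimensional crossed (or
Yetter--Drinfeld) modules and proceed in three steps.
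\begin{enumerate}
\item Since the $R$-matrix is triangular, a crossed module contains a common
eigenvector for $\OGq$. Following the $E_i$-string and the $F_i$-string of
this vector to their ends shows that the eigenvalue is given by dominant
weights.
\item Two families of Casimir operators can be evaluated on this vector at
sight. They distinguish the trivial module from all other simple modules,
and complete reducibility follows.
\item A simple module with a nonzero invariant vector is determined by its
Casimir values, because they determine one of its matrix coefficients.
\end{enumerate}
The facts about $\OGq$ which are taken for granted are listed in
\ref{ss-facts}.

Several ideas come from earlier work. The relation between calculi and
modules over the quantum double is developed in \cite{BGMST,Maj}, and the
construction of calculi from $L$-functionals goes back to \cite{Jur}; see
also \cite[14.5]{KS}. Lemma \ref{l-eigen} is a graded form of the known fact
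that finite dimensional simple $\OGq$-modules are one dimensional (see
\cite{Jos}). The Casimir operators are the quantum traces of Drinfeld
\cite{Dri} and Reshetikhin \cite{Res}, formed here with the braiding of
crossed modules. The passage from Casimir operators to complete reducibility
is classical \cite[6.3]{Hum}. Foster \cite{Fos} states it for Hopf algebras
and studies the modules $V^+\otimes W^-$, but he leaves semisimplicity for
the double of $\U_q(\mathfrak g)$ as a conjecture, having no Casimir element
at his disposal. For $SL_q(2)$, complete reducibility is due to Takeuchi
\cite{Tak}, and Alqady \cite{Alq} has recently given a proof by
ultraproducts. Thibault de Chanvalon \cite{Thi} observed that complete
reducibility forces calculi to be inner, and used this to classify them on
free orthogonal Hopf algebras. For the much deeper theory of all irreducible
crossed modules see \cite{VY}. What the present paper contributes is the
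direct route through steps 1--3.

Section \ref{s-constr} translates calculi into crossed modules and recalls
the calculi $\Gamma_\zeta(v)$. Steps 1 and 2 are carried out in Section
\ref{s-cross}. Section \ref{s-class} contains step 3 and the classification.
In Section \ref{s-fact} factorizability is obtained as a consequence.

The following conventions are in force throughout. The ground field is $\C$,
the number $q$ is transcendental, and $\A=\OGq$, where $G_q=SL_q(N)$,
$N=n+1$, or $G_q=Sp_q(N)$, $N=2n$. A number $\zeta$ is \emph{admissible} if
$\zeta^N=1$ in the first case and $\zeta^2=1$ in the second. We write
$\Delta(a)=a_{(1)}\otimes a_{(2)}$, $\A^+=\ker\eps$ and
$a^+=a-\eps(a)1$. Comodules are right comodules with coaction
$\delta(x)=x_{(0)}\otimes x_{(1)}$. Apart from $\A$ and its right ideals,
all modules and comodules are finite dimensional. A vector $x$ is
\emph{invariant} if $\delta(x)=x\otimes1$, and a functional is
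\emph{invariant} if it is a comodule map to $\C$. A matrix corepresentation
$v=(v^i_j)$ corresponds to the comodule $V$ with basis $e_j$ and
$\delta(e_j)=\sum_ie_i\otimes v^i_j$. The dual comodule $V^*$ has the dual
basis $e^j$, with $\delta(e^j)=\sum_ie^i\otimes S(v^j_i)$. Its invariant
vectors are the invariant functionals on $V$.

\section{Bicovariant differential calculi and crossed modules}
\label{s-constr}

\subsection{Crossed modules and calculi: basic concepts}\label{ss-basic}

The material of this subsection is standard and holds for every Hopf algebra
with bijective antipode; see \cite{Wor,Yet} and
\cite[Chapters 13 and 14]{KS}.

A \emph{crossed module} is a comodule $M$ with a right action $\act$ of $\A$
such that
\[
\delta(m\act a)=m_{(0)}\act a_{(2)}\otimes S(a_{(1)})m_{(1)}a_{(3)}.
\]
The words \emph{submodule}, \emph{simple} and \emph{morphism} refer to both
structures together. The \emph{trivial} module $\C$ has trivial coaction and
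the action $\eps$. Tensor products of crossed modules are crossed modules.
So is $M^*$, with $(f\act a)(m)=f(m\act S^{-1}(a))$, and the canonical maps
$M^*\otimes M\to\C$ and $\C\to M\otimes M^*$ are morphisms. For any comodule
$V$,
\begin{equation}\label{e-sigma}
\sigma_{M,V}:M\otimes V\to V\otimes M,\qquad
m\otimes x\mapsto x_{(0)}\otimes m\act x_{(1)},
\end{equation}
is a comodule map, natural in $M$ and $V$. It is a morphism if $V$ is a
crossed module too.

The algebra $\A$ is a crossed module under right multiplication and the
adjoint coaction $a\mapsto a_{(2)}\otimes S(a_{(1)})a_{(3)}$. If
$\theta\in M$ is invariant, then $a\mapsto\theta\act a$ is a morphism. Hence
$\theta\act\A$ and $\theta\act\A^+$ are submodules of $M$.

A FODC is an $\A$-bimodule $\Gamma$ with a derivation $\dif:\A\to\Gamma$
such that $\Gamma=\A\,\dif\A$. It is \emph{bicovariant} if both rules
$a\,\dif b\mapsto\Delta(a)(\id\otimes\dif)\Delta(b)$ and
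$a\,\dif b\mapsto\Delta(a)(\dif\otimes\id)\Delta(b)$ define linear maps on
$\Gamma$. By Woronowicz's theorem,
\[
\Gamma\mapsto\R_\Gamma=\{a\in\A^+\mid S(a_{(1)})\,\dif a_{(2)}=0\}
\]
is a bijection from the isomorphism classes of bicovariant FODC onto the
submodules of $\A^+$. The \emph{dimension} of $\Gamma$ is that of
$\A^+/\R_\Gamma$. The \emph{quantum Lie algebra} $\X_\Gamma$ consists of the
functionals on $\A$ which vanish on $\C1+\R_\Gamma$.

If $M$ is a crossed module, then $\A\otimes M$ is a bicovariant bimodule
with $a(b\otimes m)c=abc_{(1)}\otimes m\act c_{(2)}$. An invariant vector
$\theta\in M$ gives the derivation
$\dif a=(1\otimes\theta)a-a(1\otimes\theta)$, for which
$S(a_{(1)})\,\dif a_{(2)}=1\otimes\theta\act a^+$. We obtain a bicovariant
FODC
\begin{equation}\label{e-calc}
\Gamma(M,\theta)=\A\otimes(\theta\act\A^+),\qquad
\R_{\Gamma(M,\theta)}=\{a\in\A^+\mid\theta\act a=0\}.
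\end{equation}
If $\theta\in\theta\act\A^+$, this calculus is \emph{inner}: $\dif$ is the
commutator with a biinvariant form of the calculus. The \emph{sum} of the
calculi $\Gamma(M_j,\theta_j)$ is $\Gamma(\bigoplus M_j,\theta)$ with
$\theta=\sum\theta_j$. It is their \emph{direct sum} if
$\theta\act\A^+=\bigoplus\theta_j\act\A^+$.

We record two simple observations.

\begin{lemma}\label{l-easy}
(i) Let $M_1,\dots,M_k$ be pairwise non-isomorphic simple crossed modules. A
submodule of $\bigoplus M_j$ with nonzero projection to every $M_j$ is the
whole sum.

(ii) Let $\theta$ be an invariant vector of a crossed module $M$, and $\phi$
an invariant functional on $M$. For every irreducible corepresentation $v$
the matrix $(\phi(\theta\act v^i_j))$ is scalar.
\end{lemma}

\begin{proof}
In (i), every $M_j$ is a composition factor of the submodule. The matrix in
(ii) is that of the comodule endomorphism
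$x\mapsto(\id\otimes\phi)\sigma_{M,V}(\theta\otimes x)$ of $V$, so Schur's
lemma applies.
\end{proof}

\subsection{The Hopf algebras $\OGq$}\label{ss-facts}

Let $\mathfrak g$ be $\mathrm{sl}_N$ or $\mathrm{sp}_N$, with simple roots
$\alpha_i$, fundamental weights $\omega_i$, root lattice $Q$, weight lattice
$P$, dominant weights $P_+$ and $\rho=\sum\omega_i$. Short roots have
$(\alpha,\alpha)=2$. We write $\mu>0$ if $\mu$ is a nonempty sum of simple
roots. The Drinfeld--Jimbo algebra $\U=\U_q(\mathfrak g)$ has generators
$E_i,F_i,K_i^{\pm1}$ with
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\quad
\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,\quad
\Delta(K_i)=K_i\otimes K_i,
\]
and $K_i$ acts on a vector of weight $\nu$ by $q^{(\alpha_i,\nu)}$. We shall
use four standard facts \cite{FRT}, \cite[Chapters 7--11]{KS}.

\medskip\noindent
\textbf{(A)} Through the pairing of $\U$ and $\A$, comodules are the same as
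type 1 $\U$-modules. They are completely reducible. The irreducible ones are
parametrized by their highest weights $\lambda\in P_+$ and have the
classical weight multiplicities.

\medskip
We always use bases of weight vectors, and $\eta_i$ denotes the weight of
$e_i$. An element $t$ of the torus $T=\mathrm{Hom}(P,\C^\times)$ is regarded
as the character of $\A$ with $t(v^i_j)=\delta_{ij}t(\eta_i)$, so that the
product in $T$ is the convolution. We put $\ch_V(t)=\sum_it(\eta_i)$. By
(A), these are the classical characters. They span the Weyl group invariants
in $\C[P]$, and so they separate the Weyl group orbits in $T$.

\medskip\noindent
\textbf{(B)} The entries of the vector corepresentation $u$ generate $\A$.
Its weights form a chain $\eta_1<\dots<\eta_N$. The successive differences
are simple roots, and every simple root occurs. On this comodule $E_i$ and
$F_i$ are nonzero and have square zero. When all $u^i_j$ with $i\ne j$ are
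set to zero, the determinant relation of $SL_q(N)$ and the metric relations
of $Sp_q(N)$ become
\begin{equation}\label{e-diag}
u^1_1\cdots u^N_N=1\qquad\text{and}\qquad
u^i_iu^{N+1-i}_{N+1-i}=1,\quad\text{respectively.}
\end{equation}

These are the equations of $T$. Thus a character of $\A$ which kills all
$u^i_j$ with $i\neq j$ belongs to $T$. The elements of $T$ that are trivial
on $Q$ are the characters $\eps_\zeta:u^i_j\mapsto\zeta\delta_{ij}$ with
$\zeta$ admissible. They are central in $\A^\circ$.

Let $\br$ be the universal $r$-form with
$\br(u^i_j\otimes u^k_l)=zR^{ik}_{jl}$. Here $R$ is the $R$-matrix of
\cite{FRT}, and $z$ is any fixed number with $z^N=q^{-1}$ for $SL_q(N)$ and
$z^2=1$ for $Sp_q(N)$. Its convolution inverse $\bar\br$ satisfies
$\bar\br(a\otimes S(b))=\br(a\otimes b)$. Both $\br^+=\br$ and
$\br^-(a\otimes b)=\bar\br(b\otimes a)$ are universal $r$-forms. In
particular,
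\begin{equation}\label{e-rtt}
\br^\pm(a_{(1)}\otimes b_{(1)})\,a_{(2)}b_{(2)}
=\br^\pm(a_{(2)}\otimes b_{(2)})\,b_{(1)}a_{(1)}.
\end{equation}

\noindent
\textbf{(C)} The forms $\br^\pm$ are triangular. That is, there is a
symmetric bicharacter $\beta$ of $P$, with
$\beta(\mu,\gamma)=q^{(\mu,\gamma)}$ for $\gamma\in Q$, such that for
corepresentations $v,w$ with weights $\eta_i,\nu_k$ one has
\[
\br^\pm(v^i_j\otimes w^k_l)=\delta_{ij}\delta_{kl}\,\beta(\eta_i,\nu_k)^{\pm1}
\qquad\text{unless}\quad\pm(\eta_i-\eta_j)=\pm(\nu_l-\nu_k)>0.
\]

For $v=w=u$ this is visible in the matrix $R$. It passes to tensor powers of
$u$ and hence to all comodules. We put $\beta_\mu=\beta(\mu,\cdot)\in T$. The
homomorphism $\mu\mapsto\beta_\mu$ is injective, since $q$ is not a root of
unity.

\medskip\noindent
\textbf{(D)} The matrix identity $S^2(v)=GvG^{-1}$ holds for
$G=\mathrm{diag}(q^{(2\rho,\eta_i)})$. It also holds for the invertible
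matrix $G=D^{-1}$ given by
$(D^{-1})^j_i=\sum_k\br(S^2(v^j_k)\otimes v^k_i)$.

\medskip
These are the usual formulas for $S^2$ in $\U$ and in a coquasitriangular
Hopf algebra. For either $G$, the functional
\begin{equation}\label{e-trace}
\phi_G:V\otimes V^*\to\C,\qquad\phi_G(e_i\otimes e^j)=G^j_i,
\end{equation}
is invariant, because
$\sum_{k,l}G^l_kv^k_iS(v^j_l)=\sum_{k,l}S^2(v^l_k)S(v^j_l)G^k_i=G^j_i$.
The vector $\theta_v=\sum_ke_k\otimes e^k$ is invariant as well.

\subsection{Construction of the calculi $\Gamma_\zeta(v)$}\label{ss-constr}

By the axioms of an $r$-form, a comodule $V$ becomes a crossed module $V^\pm$
under the action $x\act a=x_{(0)}\br^\pm(x_{(1)}\otimes a)$. Each of the
functors $V\mapsto V^\pm$ respects tensor products. For admissible $\zeta$
let $\C_\zeta$ be the trivial comodule with the action $\eps_\zeta$. Put
\[
M_\zeta(v)=\C_\zeta\otimes V^+\otimes(V^*)^-.
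\]
As a comodule this is $V\otimes V^*$. The $L$-functionals of $v$ are
${l^+}^i_j=\br(\cdot\otimes v^i_j)$, ${l^-}^i_j=\bar\br(v^i_j\otimes\cdot)$
and $l^i_j=\sum_kS({l^-}^i_k)\,{l^+}^k_j$. From
$\bar\br(a\otimes S(b))=\br(a\otimes b)$ we get
$e_k\act a=\sum_iS({l^-}^i_k)(a)\,e_i$ in $V^+$ and
$e^k\act a=\sum_j{l^+}^k_j(a)\,e^j$ in $(V^*)^-$. Therefore
\begin{equation}\label{e-l}
\theta_v\act a=\sum\nolimits_{i,j}(\eps_\zeta l^i_j)(a)\;e_i\otimes e^j
\qquad\text{in }M_\zeta(v).
\end{equation}
By (\ref{e-calc}), the quantum Lie algebra of
\[
\Gamma_\zeta(v):=\Gamma(M_\zeta(v),\theta_v)
\]
is spanned by the functionals $\eps_\zeta l^i_j-\delta_{ij}\eps$. So this is
the calculus which has the same name in \cite[2.3]{HS}. As in that paper, we
set
\[
c_\zeta(v)=\sum\nolimits_{i,j}\eps_\zeta l^i_j\,(D^{-1})^j_i,\qquad
\X[c]=\{c_{(2)}(a)c_{(1)}-c(a)\eps\mid a\in\A\}\quad(c\in\A^\circ).
\]
Equations (\ref{e-trace}) and (\ref{e-l}) give
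\begin{equation}\label{e-c}
c_\zeta(v)(a)=\phi_{D^{-1}}(\theta_v\act a).
\end{equation}
In particular $c_\zeta(v)$ is central in $\A^\circ$, by Lemma
\ref{l-easy}(ii).

\section{Finite dimensional crossed modules over $\OGq$}\label{s-cross}

\subsection{Eigenvectors and dominant weights}

An \emph{eigenvector of type} $(t,\nu)\in T\times P$ in a crossed module is
a vector $m\neq0$ of weight $\nu$ such that $m\act a=t(a)m$ for all
$a\in\A$.

\begin{lemma}\label{l-eigen}
Every crossed module $M\ne0$ contains an eigenvector.
\end{lemma}

\begin{proof}
Call $j-i$ the degree of $u^i_j$. Since (\ref{e-sigma}) preserves weights,
$u^i_j$ shifts the weights of $M$ by $\eta_j-\eta_i$. It therefore acts
nilpotently unless its degree is zero. By (\ref{e-rtt}) and (C),
\begin{equation}\label{e-comm}
\beta(\eta_i,\eta_k)^{\pm1}u^i_ju^k_l-\beta(\eta_j,\eta_l)^{\pm1}u^k_lu^i_j
\end{equation}
is a linear combination of products of two generators, one of which has
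degree greater than $j-i$ (for the upper sign) or less than $j-i$ (for the
lower sign).

Let $L$ be minimal among the nonzero $\A$-stable subspaces of $M$ spanned by
weight vectors. Some generator is nonzero on $L$, since the matrix $u$ is
invertible. Among such generators take $u^i_j$ of largest or of smallest
degree. By (\ref{e-comm}), it commutes on $L$ with every generator up to a
nonzero factor. Its kernel in $L$ is thus $\A$-stable and spanned by weight
vectors, and so it is zero. Hence $u^i_j$ is not nilpotent, and its degree
is zero.

Consequently all $u^i_j$ with $i\ne j$ vanish on $L$. By (\ref{e-comm}) the
$u^i_i$ commute on $L$, so they have a common eigenvector in a weight space
of $L$. The resulting character of $\A$ lies in $T$ by (B).
\end{proof}

The next lemma is the key to the classification.

\begin{lemma}\label{l-dominant}
Let $m$ be an eigenvector of type $(t,\nu)$. Let $p_i^+$ and $p_i^-$ be the
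largest integers $p\geq0$ with $F_i^pm\ne0$ and $E_i^pm\neq0$, respectively,
and put $\lambda^\pm=\sum_ip_i^\pm\omega_i\in P_+$. Then there are
admissible numbers $\zeta^\pm$ such that
\[
t\beta_{\pm\nu}=\eps_{\zeta^\pm}\beta_{2\lambda^\pm}.
\]
\end{lemma}

\begin{proof}
Fix $i$, and let $(X,\gamma,p)$ be either $(F_iK_i,-\alpha_i,p_i^+)$ or
$(E_i,\alpha_i,p_i^-)$. Put $s=q^{(\alpha_i,\gamma)}$ and
$b=1+s+\dots+s^p\neq0$. In both cases
\[
\Delta(X)=X\otimes K_i+1\otimes X,\qquad K_iX=sXK_i,\qquad
X^pm\ne0=X^{p+1}m.
\]
In the vector comodule $V$ choose a vector $e$ of some weight $\eta$ with
$Xe\ne0=X^2e$. When $\Delta(X)^{p+1}$ is applied to $m\otimes e$ or to
$e\otimes m$, only the $p+1$ terms in which $X$ acts exactly once on $e$
survive. Adding them we find
\begin{align}
X^{p+1}(m\otimes e)&=s^{-p}b\;X^pm\otimes K_i^pXe
 =s^{-p}b\;X^p(m\otimes Xe),\label{e-one}\\
X^{p+1}(e\otimes m)&=q^{(\alpha_i,\nu)}b\;Xe\otimes X^pm
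 =q^{(\alpha_i,\nu)}b\;X^p(Xe\otimes m)\neq0.\label{e-two}
\end{align}
The map $\sigma_{M,V}$ commutes with $X$. It sends $m\otimes e$ to
$t(\eta)\,e\otimes m$ and $m\otimes Xe$ to $t(\eta+\gamma)\,Xe\otimes m$.
Applying it to (\ref{e-one}) and comparing with (\ref{e-two}), we obtain
$t(\gamma)=s^pq^{(\alpha_i,\nu)}$. The two cases of this equation read
\[
(t\beta_{\pm\nu})(\alpha_i)=q^{p_i^\pm(\alpha_i,\alpha_i)}
=\beta_{2\lambda^\pm}(\alpha_i).
\]
Thus $t\beta_{\pm\nu}\beta_{2\lambda^\pm}^{-1}$ is trivial on $Q$, which is
the assertion.
\end{proof}

\subsection{Casimir operators}

Let $V$ be a comodule and $G=\mathrm{diag}(q^{(2\rho,\eta_i)})$. For a crossed
module $M$ define $C_V^\pm:M\to M$ as the composite
\[
M\xrightarrow{\id\otimes\theta_v}M\otimes V^\pm\otimes(V^*)^\pm
\xrightarrow{\sigma^2\otimes\id}M\otimes V^\pm\otimes(V^*)^\pm
\xrightarrow{\id\otimes\phi_G}M,
\]
where $\sigma^2=\sigma_{V^\pm,M}\,\sigma_{M,V^\pm}$ and the same sign is
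taken everywhere. The outer arrows are morphisms, because they arise from
the comodule maps $\C\to V\otimes V^*\to\C$ by the functor $(\cdot)^\pm$. So
$C_V^\pm$ is an endomorphism of $M$, and it commutes with all morphisms of
crossed modules. Written out,
\begin{equation}\label{e-cas}
C_V^\pm m=\sum\nolimits_{i,k}q^{(2\rho,\eta_k)}\,(m\act v^i_k)_{(0)}\;
\br^\pm\bigl(v^k_i\otimes(m\act v^i_k)_{(1)}\bigr).
\end{equation}
There are two situations in which only the terms with $i=k$ remain. If $m$
is an eigenvector of type $(t,\nu)$, then
$m\act v^i_k=\delta_{ik}t(\eta_k)m$, and (C) gives
\begin{equation}\label{e-caseigen}
C_V^\pm m=\ch_V(t\beta_{\pm\nu}\beta_{2\rho})\,m.
\end{equation}
If $\phi$ is an invariant functional and $m$ is arbitrary, then
$\br^\pm(v^k_i\otimes1)=\delta_{ik}$ gives
\begin{equation}\label{e-casphi}
\phi(C_V^\pm m)=\sum\nolimits_kq^{(2\rho,\eta_k)}\phi(m\act v^k_k).
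\end{equation}

For admissible $\zeta$ and $\lambda\in P_+$ put
\[
\kappa_{\zeta,\lambda}(V)=\ch_V(\eps_\zeta\beta_{2\lambda+2\rho}).
\]
On the trivial module both $C_V^\pm$ act by
$\kappa_{1,0}(V)=\sum_kq^{(2\rho,\eta_k)}$. This number is nonzero for
$V\neq0$, as $q$ is transcendental.

\begin{prop}\label{p-cas}
(i) The function $\kappa_{\zeta,\lambda}$ determines the pair
$(\zeta,\lambda)$.

(ii) For every simple crossed module $M$ there are pairs
$(\zeta^\pm,\lambda^\pm)$ such that
$C_V^\pm=\kappa_{\zeta^\pm,\lambda^\pm}(V)\,\id_M$ for all $V$. If both pairs
are $(1,0)$, then $M$ is trivial.
\end{prop}

\begin{proof}
(i) If $\kappa_{\zeta,\lambda}=\kappa_{\zeta',\lambda'}$, then some element
$w$ of the Weyl group carries $\eps_\zeta\beta_{2\lambda+2\rho}$ to
$\eps_{\zeta'}\beta_{2\lambda'+2\rho}$. Restriction to $Q$ gives
$w(\lambda+\rho)=\lambda'+\rho$. Both $\lambda+\rho$ and $\lambda'+\rho$ are
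strictly dominant. Hence $w=1$ and $\lambda=\lambda'$, and then
$\zeta=\zeta'$.

(ii) Take an eigenvector $m\in M$ and the pairs from Lemma
\ref{l-dominant}. By (\ref{e-caseigen}), $C_V^\pm$ acts on $m$ by the stated
scalar. It does so on all of $M$, because its eigenspaces are submodules. By
(i) no other pairs have this property. If $\lambda^+=\lambda^-=0$, then all
$E_i$ and $F_i$ kill $m$. So $m$ is invariant, $\nu=0$ and
$t=\eps_{\zeta^+}$. If moreover $\zeta^+=1$, then $M=\C m$ is trivial.
\end{proof}

\subsection{Complete reducibility}

\begin{thm}\label{t-weyl}
Every finite dimensional crossed module over $\OGq$ is a direct sum of
simple ones.
\end{thm}

\begin{proof}
We first show that every exact sequence $0\to L\to M\to\C\to0$ splits.

Suppose that $L$ is simple and not trivial. By Proposition \ref{p-cas}, one
of the operators $C_V^\pm-\kappa_{1,0}(V)$ is a nonzero scalar on $L$. It
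vanishes on $\C$, so its kernel in $M$ is a complement of $L$.

Suppose that $L$ is trivial. By (A), all vectors of $M$ and all functionals
on $M$ are invariant. Lemma \ref{l-easy}(ii) shows that $u^i_j$ acts as
$\delta_{ij}Z$ for a single operator $Z$. This operator is unipotent, and by
(\ref{e-diag}) it has finite order. Hence $Z=\id$, and any linear complement
of $L$ is a submodule.

If $L$ has a submodule $L'\neq0,L$, we use induction on $\dim L$. It gives
first $M/L'=L/L'\oplus M'/L'$ and then $M'=L'\oplus\C$. The last summand is
a complement of $L$.

Now let $f:M\to M''$ be any surjective morphism, $M''\neq0$. Composition with
$f$ is a surjective morphism from $\mathrm{Hom}_\C(M'',M)=M\otimes M''^*$ to
$M''\otimes M''^*$. Apply the first part to the preimage of the trivial
submodule $\C\,\id_{M''}$. We get a trivial submodule $\C g$ with $fg=\id$.
The map $g$ is a morphism, being the composite
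$M''=\C g\otimes M''\to M\otimes M''^*\otimes M''\to M$. Thus $f$ splits.
\end{proof}

\section{The classification theorem}\label{s-class}

\subsection{Statement of the results}

In a pair $(v,\zeta)$, the corepresentation $v$ is taken up to equivalence.

\begin{thm}[{\cite[Theorem 4.1]{HS}}]\label{t-main}
Let $G_q$ be $SL_q(n+1)$ or $Sp_q(2n)$, with $q$ transcendental, and let
$\Gamma$ be a finite dimensional bicovariant FODC over $\OGq$. There are
distinct pairs $(v_j,\zeta_j)\ne(1,1)$, $j=1,\dots,k$, with $v_j$
irreducible and $\zeta_j$ admissible, such that
\[
\Gamma\cong\Gamma_{\zeta_1}(v_1)\oplus\dots\oplus\Gamma_{\zeta_k}(v_k).
\]
The set of these pairs is determined by $\Gamma$, and every finite set of
such pairs occurs. Moreover,
\[
\dim\Gamma=\sum\nolimits_j(\dim v_j)^2,\qquad
\X_\Gamma=\X[c]\quad\text{for}\quad c=\sum\nolimits_jc_{\zeta_j}(v_j).
\]
\end{thm}

\begin{cor}\label{c-main}
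All finite dimensional bicovariant FODC over $\OGq$ are inner. The nonzero
irreducible ones, that is, those without a nontrivial bicovariant quotient,
are the $\Gamma_\zeta(v)$ with $v$ irreducible and $(v,\zeta)\neq(1,1)$.
\end{cor}

\subsection{Proof of the results}

It remains to find the simple modules which have a nonzero invariant vector.

\begin{lemma}\label{l-simple}
Let $v$ be irreducible with highest weight $\lambda$, and let $\zeta$ be
admissible. Then $M_\zeta(v)$ is simple, and $C_W^+$ acts on it by
$\kappa_{\zeta,\lambda}(W)$ for each comodule $W$. Distinct pairs
$(v,\zeta)$ give non-isomorphic modules.
\end{lemma}

\begin{proof}
By (C), the action on $M_\zeta(v)$ is triangular:
\[
(e_i\otimes e^j)\act a\in(\eps_\zeta\beta_{\eta_i+\eta_j})(a)\,e_i\otimes e^j
+\mathrm{Lin}\{e_k\otimes e^l\mid\eta_k+\eta_l>\eta_i+\eta_j\}.
\]
Let $e_h$ be the highest weight vector. Then $m=e_h\otimes e^h$ is an
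eigenvector of type $(\eps_\zeta\beta_{2\lambda},0)$. Its character occurs
only once on the diagonal, so the corresponding eigenspace of $\A$ is $\C m$.
Hence every endomorphism of $M_\zeta(v)$ preserves $\C m$.

Next, $\U m=V\otimes V^*$. Indeed, $e^h$ is the lowest weight vector of
$V^*$ and $E_i(e_h\otimes f)=e_h\otimes E_if$, so
$e_h\otimes V^*\subseteq\U m$. If $x\otimes V^*\subseteq\U m$ for a weight
vector $x$, then the same holds for $F_ix$, since
$F_ix\otimes f=F_i(x\otimes f)-K_i^{-1}x\otimes F_if$.

It follows that all endomorphisms of $M_\zeta(v)$ are scalar. By Theorem
\ref{t-weyl} the module is simple. The other assertions follow from
(\ref{e-caseigen}) and Proposition \ref{p-cas}(i).
\end{proof}

\begin{lemma}\label{l-recognize}
Let $M$ be a simple crossed module with an invariant vector $\theta\ne0$.
Then there are an irreducible $v$, an admissible $\zeta$ and an isomorphism
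$M\to M_\zeta(v)$ which takes $\theta$ to $\theta_v$.
\end{lemma}

\begin{proof}
Let $(\zeta,\lambda)$ be the pair $(\zeta^+,\lambda^+)$ of Proposition
\ref{p-cas}, and let $v$ have highest weight $\lambda$. By (A) there is an
invariant functional $\phi$ on $M$ with $\phi(\theta)=1$. For an irreducible
corepresentation $w$ on $W$, Lemma \ref{l-easy}(ii) and (\ref{e-casphi})
with $m=\theta$ give
\[
\phi(\theta\act w^i_j)=\delta_{ij}\,
\frac{\kappa_{\zeta,\lambda}(W)}{\kappa_{1,0}(W)}.
\]
By Lemma \ref{l-simple}, the same formula holds for $\theta_v$ and an
invariant functional $\phi'$ on $M_\zeta(v)$ with $\phi'(\theta_v)=1$. The
elements $w^i_j$ span $\A$. So the submodule $L=(\theta,\theta_v)\act\A$ of
$M\oplus M_\zeta(v)$ is killed by the nonzero functional $(\phi,-\phi')$.
Being a nonzero proper submodule of a module of length two, $L$ is simple.
Its projections to $M$ and to $M_\zeta(v)$ are nonzero and hence bijective.
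Thus $L$ is the graph of the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Directness, dimension and uniqueness.} Take any distinct pairs
$(v_j,\zeta_j)\neq(1,1)$ and put
\begin{equation}\label{e-model}
M_j=M_{\zeta_j}(v_j),\qquad M=\bigoplus\nolimits_jM_j,\qquad
\theta=\sum\nolimits_j\theta_{v_j}.
\end{equation}
By Lemma \ref{l-simple}, the $M_j$ are simple, pairwise non-isomorphic and
not trivial. In particular $\theta_{v_j}\act\A^+\ne0$, for otherwise
$\C\theta_{v_j}$ would be a trivial submodule. Lemma \ref{l-easy}(i) gives
$\theta\act\A^+=M$. So $\Gamma(M,\theta)$ is the direct sum of the calculi
$\Gamma_{\zeta_j}(v_j)$, and $\A^+/\R_{\Gamma(M,\theta)}\cong M$. This gives
the dimension formula. By the Jordan--H\"older theorem it also shows that
the calculus determines the pairs.

\emph{Existence.} Given $\Gamma$, put $M=\A^+/\R_\Gamma$. It is a submodule
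of $\A/\R_\Gamma$ with trivial quotient, so $\A/\R_\Gamma=M\oplus\C$ by
Theorem \ref{t-weyl}. Let $\theta$ be the component in $M$ of the class of
$1$. It is invariant, and the class of any $a\in\A^+$ is $\theta\act a$.
Hence $\theta\act\A^+=M$, and $\Gamma\cong\Gamma(M,\theta)$ by
(\ref{e-calc}).

Write $M=\bigoplus M_j$ with simple $M_j$, and accordingly
$\theta=\sum\theta_j$. Each $\theta_j$ is invariant and
$\theta_j\act\A^+=M_j$. So $\theta_j\ne0$, and $M_j$ is not trivial. By
Lemma \ref{l-recognize} we may assume that
$(M_j,\theta_j)=(M_{\zeta_j}(v_j),\theta_{v_j})$ with
$(v_j,\zeta_j)\ne(1,1)$. If the pairs with indices $i\neq j$ were equal, then
$\theta\act\A^+=M$ would project into the diagonal of $M_i\oplus M_j$, which
is absurd. Thus $(M,\theta)$ has the form (\ref{e-model}).

\emph{The central element.} Let $\phi\in M^*$ be the functional whose
restriction to $M_j$ is the functional $\phi_{D^{-1}}$ of $v_j$. It is an
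invariant vector with nonzero component in each of the pairwise
non-isomorphic simple modules $M_j^*$. So $\phi\act\A=M^*$ by Lemma
\ref{l-easy}(i). By (\ref{e-c}) we have $c(a)=\phi(\theta\act a)$, and
therefore
\[
\bigl(c_{(2)}(a)c_{(1)}-c(a)\eps\bigr)(b)=c(b^+a)
=(\phi\act S(a))(\theta\act b^+),\qquad a,b\in\A.
\]
Since $S$ is bijective, $\X[c]$ consists of all functionals
$b\mapsto f(\theta\act b^+)$ with $f\in M^*$. By (\ref{e-calc}) these are
exactly the functionals which vanish on $\C1+\R_\Gamma$. Hence
$\X[c]=\X_\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-main}]
In the preceding proof $\theta\in M=\theta\act\A^+$, so $\Gamma$ is inner.
The bicovariant quotients of $\Gamma$ correspond to the submodules of
$\A^+/\R_\Gamma\cong M$, and $M$ is simple if and only if $k=1$.
\end{proof}

\section{Factorizability as a consequence}\label{s-fact}

The factorizability of $\OGq$ was not used above. It can now be read off.

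\begin{cor}[{\cite[Theorem 5.1]{HS}}]
The bilinear form
$\mathbf q(a\otimes b)=\br(b_{(1)}\otimes a_{(1)})\br(a_{(2)}\otimes b_{(2)})$
on $\OGq$ is non-degenerate.
\end{cor}

\begin{proof}
Let $v$ run through finitely many inequivalent irreducible
corepresentations. Lemmas \ref{l-simple} and \ref{l-easy}(i) give
$(\sum_v\theta_v)\act\A=\bigoplus_vM_1(v)$. By (\ref{e-l}), this says that
the functionals $l^i_j=\mathbf q(\cdot\otimes v^i_j)$, for all these $v$ and
all $i,j$, are linearly independent. So $\mathbf q(\cdot\otimes b)=0$ only
for $b=0$. The statement for the other argument follows from
$\mathbf q(a\otimes b)=\mathbf q(S(b)\otimes S(a))$.
\end{proof}

\end{document}
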